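\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\DHA}{\mathsf{DHA}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ky}{\mathfrak{K}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
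\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}

\begin{document}

\title[The complexity of profinite completions and spectra]{The complexity of profinite completions and spectra of Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Bezhanishvili, Moraschini, and Stronkowski showed that all profinite members of a variety of Heyting algebras are profinite completions precisely when the variety consists of diamond Heyting algebras. We strengthen this to a dichotomy. In every other variety, recognizing the profinite completions among the second countable profinite algebras is a $\bSigma^1_2$-complete problem, and thus as hard as its definition allows. In arbitrary cardinality, the dual posets of the profinite completions are defined by a $\Sigma^1_2$ sentence, but not by a $\Pi^1_2$ sentence, nor by an existential or universal second-order sentence over $L_{\infty,\infty}$. Each such variety also has an explicit member that is a profinite completion if and only if the continuum hypothesis holds. The same conclusions are obtained for the problems of Gr\"atzer, Kaplansky, and Esakia on prime spectra, already for posets of depth two.
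\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Inverse limits of finite algebras are called \emph{profinite}. The usual way of obtaining one is to pass from an arbitrary algebra $\A$ to its \emph{profinite completion} $\widehat{\A}$, the inverse limit of its finite quotients. This raises the question of which profinite algebras arise in this manner.

For distributive lattices and Heyting algebras, the question is tied to the study of prime spectra. A poset is \emph{representable} when it is isomorphic to the poset of prime filters of a bounded distributive lattice or, equivalently, to the poset of prime ideals of a commutative ring with unit \cite{Ho69,Pr94}. It is \emph{Esakia representable} when the lattice can be taken to be a Heyting algebra. A description of the representable posets was requested by Gr\"atzer \cite[p.~156]{Gr71} and Kaplansky \cite[pp.~5--7]{Ka74}, and one of the Esakia representable posets by Esakia \cite[Appendix A.5]{Es19}. Only special cases have been settled. For posets of depth two, various necessary or sufficient conditions for representability are known \cite{LO76,Yo10}. More recently, Fornasiere and Moraschini \cite{FM24} described the Esakia representable root systems and well-ordered forests.

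The profinite Heyting algebras are the algebras $\Up(X)$ of upsets of \emph{image-finite} posets $X$, i.e., posets whose principal upsets are finite \cite{BB08}. Bezhanishvili and Morandi \cite{BM09} asked whether all of them are profinite completions. This was answered negatively by G.~Bezhanishvili, N.~Bezhanishvili, Moraschini, and Stronkowski \cite{BBMS}. Their main theorem identifies a variety $\DHA$, that of \emph{diamond Heyting algebras}, such that all profinite members of a variety $\V$ are profinite completions if and only if $\V\subseteq\DHA$. Yang \cite{Ya26} transferred their counterexamples to residuated lattices and gave a criterion for being a completion in terms of dense subalgebras. For a variety $\V\nsubseteq\DHA$, these results supply counterexamples, but do not tell how the completions in $\V$ can be recognized, or how difficult this is. The closely related problem of characterizing the Esakia representable posets of finite depth is left open in \cite[Sec.~1]{BBMS}.

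We determine the exact logical complexity of these problems. Our main result (Theorem~\ref{Thm:main}) shows that there is no intermediate case: as soon as a variety $\V$ is not contained in $\DHA$, all of the following happen.
\begin{itemize}
\item The countable image-finite posets $X$ such that $\Up(X)$ is a profinite completion in $\V$ form a $\bSigma^1_2$-complete set. In particular, this set is neither analytic nor coanalytic.
\item In arbitrary cardinality, the property is expressed by a second-order sentence of the form $\exists\forall$, but by none of the form $\forall\exists$. Nor can it be expressed by a purely existential or purely universal second-order sentence, even if arbitrary infinite conjunctions and infinite blocks of first-order quantifiers are allowed.
\item For every cardinal $\theta$, there are two profinite members of $\V$ with the same $L_{\infty,\theta}$-theory, exactly one of which is a profinite completion.
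\item An explicitly given member of $\V$ is a profinite completion if and only if the continuum hypothesis holds.
\end{itemize}
The $\exists\forall$ sentence merely says that there is an algebra whose finite quotients are the prescribed ones. Thus, outside $\DHA$, no characterization of profinite completions has a simpler quantifier form than the definition itself.

The proof goes through an auxiliary problem: given a set and a family of its subsets, is there a Stone topology in which all these subsets are closed? We encode this problem in each of the four minimal varieties not contained in $\DHA$. The way of producing closed sets is borrowed from \cite[Sec.~5]{BBMS}. The central step is to show that the auxiliary problem is $\bSigma^1_2$-complete. Here a compactness argument in the Cantor space extracts a single real from the many unrelated choices of limit points that a topology makes. The use of $\bSigma^1_2$-completeness to exclude a characterization has a precedent in the work of Todor\v{c}evi\'c and Vidny\'anszky on Borel graphs \cite{TV21}. Our results on infinitary logic are in the spirit of those of Wehrung \cite{We19,We23}, which concern other representation problems, such as that for spectra of lattice-ordered groups.

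As a consequence, we obtain the complexity of the problems of Gr\"atzer, Kaplansky, and Esakia. For countable posets they are $\bSigma^1_2$-complete, and this is already so for posets of depth two in which every point has at most two strict upper bounds (Theorem~\ref{Thm:spectra}). In the sense described above, this answers negatively the question about finite depth from \cite{BBMS}. Lastly, Esakia representability remains equally hard for posets that are known in advance to be representable (Theorem~\ref{Thm:relative}).

\section{Spectra and profinite completions}

We work in $\mathsf{ZFC}$ and denote the set of natural numbers by $\omega$.

\subsection{Priestley and Esakia spaces}
For the facts collected here, see \cite{Pr70,Es19} and \cite[Sec.~2]{BBMS}. We write $\up U$ and $\dn U$ for the upset and the downset generated by a subset $U$ of a poset. The \emph{depth} of a poset is the largest size of a chain in it.

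A \emph{Stone space} is a compact Hausdorff zero-dimensional space. A \emph{Priestley space} is a compact partially ordered space in which, whenever $x\nleq y$, some clopen upset contains $x$ and omits $y$. It is a Stone space, its closed subspaces are Priestley spaces, and $\up C$ and $\dn C$ are closed for each closed set $C$. An \emph{Esakia space} is a partially ordered Stone space in which $\up x$ is closed for each point $x$ and $\dn U$ is clopen for each clopen $U$. Esakia spaces are Priestley spaces, downsets of their open sets are open, and their closed upsets are Esakia spaces. A poset is representable (resp.\ Esakia representable) exactly when some topology makes it a Priestley (resp.\ Esakia) space.

The Esakia space of prime filters of a Heyting algebra $\A$ is denoted by $\A_*$, and the Heyting algebra of clopen upsets of an Esakia space $Y$ by $Y^*$. If $\B$ is a subalgebra of $Y^*$, then
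\begin{equation}\label{Eq:q}
q\colon Y\to\B_*,\qquad q(y)=\{U\in B: y\in U\},
\end{equation}
is a continuous surjection satisfying $\up q(y)=q[\up y]$. The preimage under $q$ of a clopen set is a Boolean combination of members of $B$.

\subsection{Profinite completions}
For a poset $Y$, let $Y_\fin=\{y\in Y:\up y\text{ is finite}\}$. A prime filter $F$ of $\A$ lies in $(\A_*)_\fin$ if and only if the quotient $\A/F$ is finite. Here $a$ and $b$ are identified in $\A/F$ when $a\leftrightarrow b\in F$.

\begin{Theorem}[{\cite[Thm.~3.6]{BB08}, \cite[Thm.~4.7]{BGMM}}]\label{Thm:duality}
A Heyting algebra is profinite if and only if it is isomorphic to $\Up(X)$ for an image-finite poset $X$. For every Heyting algebra $\B$ we have $\widehat{\B}\cong\Up((\B_*)_\fin)$.
\end{Theorem}

The algebra $\Up(X)$ determines $X$ up to isomorphism. Hence it is a profinite completion if and only if $X\cong Y_\fin$ for some Esakia space $Y$. The second countable profinite algebras correspond to the countable posets $X$.

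\begin{Definition}
Let $\V$ be a variety of Heyting algebras. We denote by $\Fr(\V)$ the class of image-finite posets $X$ with $\Up(X)\in\V$, and by $\Com(\V)$ the class of those $X\in\Fr(\V)$ for which $\Up(X)$ is the profinite completion of a Heyting algebra.
\end{Definition}

Since $\Up(X)$ is a subdirect product of the algebras $\Up(\up x)$, for image-finite $X$ we have
\begin{equation}\label{Eq:local}
X\in\Fr(\V)\iff \Up(\up x)\in\V\text{ for all }x\in X.
\end{equation}

Let $P_1,\dots,P_4$ be the posets in Figure~\ref{Fig:posets}. Thus $P_1$ and $P_2$ are the lattices $M_3$ and $N_5$, the poset $P_3$ is a root below two maximal points, and $P_4$ is the linear sum of antichains of sizes $1,2,2,1$. All that we need to know about $\DHA$ is the following.

\begin{figure}[h]
\begin{tikzpicture}[scale=.8,every node/.style={inner sep=2pt}]
\begin{scope}
\node (r) at (0,0) {$(i,m)$}; \node (x) at (-1,1.5) {$i^0$};
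\node (y) at (0,1.5) {$i^1$}; \node (z) at (1,1.5) {$m$};
\node (t) at (0,3) {$\top$};
\draw (r)--(x)--(t)--(y)--(r)--(z)--(t); \node at (0,-.8) {$P_1$};
\end{scope}
\begin{scope}[xshift=4cm]
\node (r) at (0,0) {$(i,m)$}; \node (x) at (-1,1.5) {$i$};
\node (y) at (1,1) {$m$}; \node (z) at (1,2) {$a$};
\node (t) at (0,3) {$\top$};
\draw (r)--(x)--(t)--(z)--(y)--(r); \node at (0,-.8) {$P_2$};
\end{scope}
\begin{scope}[xshift=8cm]
\node (r) at (0,0) {$(k,m)$}; \node (x) at (-1,1) {$k$};
\node (y) at (1,1) {$m$};
\draw (x)--(r)--(y); \node at (0,-.8) {$P_3$};
\end{scope}
\begin{scope}[xshift=12cm]
\node (r) at (0,0) {$(k,m)$}; \node (x) at (-1,1) {$k$};
\node (y) at (1,1) {$m$}; \node (a) at (-1,2) {$a$};
\node (b) at (1,2) {$b$}; \node (t) at (0,3) {$\top$};
\draw (r)--(x)--(a)--(t)--(b)--(y)--(r) (x)--(b) (y)--(a);
\node at (0,-.8) {$P_4$};
\end{scope}
\end{tikzpicture}
\caption{The posets $P_1,\dots,P_4$, labelled as they occur in Definition~\ref{Def:posets}.}
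\label{Fig:posets}
\end{figure}

\begin{Theorem}[{\cite[Cor.~4.7 and Thm.~6.1]{BBMS}}]\label{Thm:BBMS}
A variety $\V$ of Heyting algebras is contained in $\DHA$ if and only if it contains none of $\Up(P_1),\dots,\Up(P_4)$. In this case, $\Com(\V)=\Fr(\V)$.
\end{Theorem}

\subsection{Definability}
A \emph{$\Sigma^1_2$ sentence} has the form $\exists\bar R\,\forall\bar S\,\varphi$, where $\bar R,\bar S$ are finite lists of relation variables and $\varphi$ is first-order. A \emph{$\Pi^1_2$ sentence} has the form $\forall\bar R\,\exists\bar S\,\varphi$. The logic $L_{\infty,\theta}$ allows conjunctions of arbitrary sets of formulas and quantification over fewer than $\theta$ individual variables at a time, and $L_{\infty,\infty}$ is the union of these logics \cite{Di75}. An \emph{infinitary existential} (resp.\ \emph{universal}) \emph{sentence} has the form $\exists\bar R\,\varphi$ (resp.\ $\forall\bar R\,\varphi$), where $\bar R$ is any set of finitary relation variables and $\varphi\in L_{\infty,\infty}$. A sentence \emph{defines $\mathcal K$ within $\mathcal C$} if the members of $\mathcal C$ that satisfy it are exactly those that belong to $\mathcal K$.

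For a class $\mathcal K$ of posets, $\mathcal K_\omega$ is the set of its members with universe $\omega$, regarded as a subset of the Cantor space $2^{\omega\times\omega}$. A subset of a Polish space is $\bSigma^1_2$ if it is a projection of a coanalytic set, and $\bPi^1_2$ if its complement is $\bSigma^1_2$. The models on $\omega$ of a $\Sigma^1_2$ (resp.\ $\Pi^1_2$) sentence form a $\bSigma^1_2$ (resp.\ $\bPi^1_2$) set. A $\bSigma^1_2$ set is \emph{$\bSigma^1_2$-complete} if every $\bSigma^1_2$ subset of $\omega^\omega$ is a continuous preimage of it. Such a set is not $\bPi^1_2$ \cite[Sec.~37]{Ke95}.

A \emph{tree on $2\times\omega$} is a set $T$ of pairs $(\sigma,s)\in 2^{<\omega}\times\omega^{<\omega}$ of sequences of equal length that is closed under initial segments. For $\alpha\in2^\omega$, put
\[
T(\alpha)=\{s\in\omega^{<\omega}:(\alpha{\restriction}|s|,s)\in T\}.
\]
We call $T(\alpha)$ \emph{well-founded} if it has no infinite branch.

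\begin{Theorem}\label{Thm:normal}
For each $\bSigma^1_2$ set $W\subseteq\omega^\omega$ there is a continuous map $x\mapsto T_x$ into the trees on $2\times\omega$ such that $x\in W$ if and only if $T_x(\alpha)$ is well-founded for some $\alpha\in2^\omega$.
\end{Theorem}

This is the usual tree representation of coanalytic sets \cite[Sec.~32.B]{Ke95}, applied to a coanalytic subset of $\omega^\omega\times2^\omega$ that projects onto $W$. There is such a subset because $\omega^\omega$ is homeomorphic to a $G_\delta$ subset of $2^\omega$.

\section{Defining profinite completions}

This section provides the upper bounds.

\begin{Theorem}\label{Thm:upper}
There is a $\Sigma^1_2$ sentence that holds in an image-finite poset $X$ if and only if $\Up(X)$ is a profinite completion. The classes of representable and of Esakia representable posets are also defined by $\Sigma^1_2$ sentences.
\end{Theorem}

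The point is to bound the size of the algebra being completed. For an Esakia space $Y$ and a positive integer $n$, let $Y_n=\{y\in Y:|\up y|\le n\}$. We say that a family $\mathcal U$ of sets \emph{separates} certain points if, for any two of them, some member of $\mathcal U$ contains exactly one of the two.

\begin{Lemma}\label{Lem:Yn}
The set $Y_n$ is a closed upset. For each clopen $W$ disjoint from $Y_n$ there is a finite family $\mathcal U(W,n)\subseteq Y^*$ such that, for every $z\in W$, the set $\up z$ contains $n+1$ points separated by $\mathcal U(W,n)$.
\end{Lemma}

\begin{proof}
Let $y\notin Y_n$. Choose distinct $y_0,\dots,y_n\in\up y$ and a finite family $\mathcal U_y\subseteq Y^*$ separating them. Let $W_k$ be the atom containing $y_k$ in the field of sets generated by $\mathcal U_y$. Then $O_y=\dn W_0\cap\dots\cap\dn W_n$ is an open neighbourhood of $y$. For each $z\in O_y$, the set $\up z$ contains $n+1$ points separated by $\mathcal U_y$. Thus $O_y$ misses $Y_n$, and so the upset $Y_n$ is closed. For the second assertion, cover $W$ by finitely many sets $O_y$ and take the union of the corresponding families $\mathcal U_y$.
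\end{proof}

We record an immediate consequence, which is essentially \cite[Cor.~2.16]{BBMS}.

\begin{Corollary}\label{Cor:bounded}
Suppose that the principal upsets of $X$ have at most $n$ elements. Then $\Up(X)$ is a profinite completion if and only if $X$ is Esakia representable.
\end{Corollary}

\begin{proof}
If $X=Y_\fin$ for an Esakia space $Y$, then $X=Y_n$ is a closed upset of $Y$. Conversely, if $X$ is an Esakia space, take $Y=X$.
\end{proof}

\begin{Proposition}\label{Prop:small}
Let $X$ be an infinite image-finite poset such that $\Up(X)$ is a profinite completion. Then $X\cong(\B_*)_\fin$ for a Heyting algebra $\B$ with $|B|\le|X|$.
\end{Proposition}

\begin{proof}
Let $X=Y_\fin$ for an Esakia space $Y$. Closing off in $\omega$ steps, we obtain a subalgebra $\B$ of $Y^*$ of size at most $|X|$ with two properties:
\benroman
\item if $x,y\in X$ and $x\nleq y$, then some member of $B$ contains $x$ and omits $y$;
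\item if a Boolean combination $W$ of members of $B$ misses $Y_n$, then $\mathcal U(W,n)\subseteq B$.
\eroman
Let $q$ be the map in \eqref{Eq:q}. By (i), it restricts to an order embedding of $X$. As $\up q(x)=q[\up x]$, we have $q[X]\subseteq(\B_*)_\fin$.

For the other inclusion, let $z\in\B_*$ satisfy $|\up z|\le n$, and suppose that $z\notin q[Y_n]$. Since $q[Y_n]$ is compact, it is disjoint from a clopen neighbourhood of $z$. The preimage $W$ of this neighbourhood is a Boolean combination of members of $B$ that misses $Y_n$. Choose $y$ with $q(y)=z$. Then $y\in W$, so by (ii) there are $n+1$ points in $\up y$ with distinct images under $q$. This contradicts $|\up z|\le n$. Hence $z\in q[Y_n]\subseteq q[X]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:upper}]
Finite posets have all three properties, and finiteness is expressed by a universal second-order sentence. It therefore suffices to treat infinite posets $X$.

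We claim that $\Up(X)$ is a profinite completion if and only if there are a Heyting algebra $\B$ on a subset of $X$, a linear order $N$ on a subset of $X$, and a relation $e\subseteq X\times B$ such that the sets $e_x=\{b:(x,b)\in e\}$ satisfy the following.
\benroman
\item Each $e_x$ is a prime filter of $\B$, and $x\le y$ if and only if $e_x\subseteq e_y$.
\item $N$ has order type $\omega$.
\item Every prime filter containing some $e_x$ is of the form $e_y$.
\item Let $F$ be a prime filter and $g\colon B\to N$ a map with bounded range such that $g(a)=g(b)$ implies $a\leftrightarrow b\in F$. Then $F$ is of the form $e_x$.
\eroman
Indeed, in the presence of (i) and (ii), Condition (iii) says that the sets $e_x$ form an upset of $\B_*$. As $X$ is image-finite, this upset lies in $(\B_*)_\fin$. Condition (iv) says that every prime filter $F$ with $\B/F$ finite is of the form $e_x$. So the claim follows from Theorem~\ref{Thm:duality} and Proposition~\ref{Prop:small}. Each of (i)--(iv) is a universal second-order condition, which gives the required sentence.

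An infinite Stone space $X$ has at most $|X|$ clopen sets. For one can separate its points by $|X|$ clopen sets, and by compactness these generate all others. Thus $X$ is representable if and only if there are a bounded distributive lattice on a subset of $X$ and a relation $e$ satisfying (i) such that every prime filter is of the form $e_x$. For Esakia representability, require the lattice to be a Heyting algebra.
\end{proof}

\section{Set systems and their posets}

We now introduce the auxiliary problem and translate it into a problem about posets.

\begin{Definition}
A \emph{set system} is a pair $\Sy=(M,(C_i)_{i\in I})$, where $M$ is a nonempty set and $(C_i)_{i\in I}$ is a family of subsets of $M$, at least one of which is $M$ itself. We call $\Sy$ \emph{compactifiable} if there is a Stone topology on $M$ in which every $C_i$ is closed.
\end{Definition}

Given $\Sy$, take two copies $i^0,i^1$ of each $i\in I$ and new elements $\infty,a,b,\top$. Put
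\begin{gather*}
J=\{i^0,i^1:i\in I\},\qquad R_i=\{i\}\times C_i,\qquad R=\bigcup_{i\in I}R_i,\\
E=\{(i^\varepsilon,m):i\in I,\ \varepsilon\in\{0,1\},\ m\in C_i\}\cup(\{\infty\}\times M).
\end{gather*}

\begin{Definition}\label{Def:posets}
The posets $X_1(\Sy),\dots,X_4(\Sy)$ are the following disjoint unions, with the orders generated by the displayed inequalities:
\begin{align*}
X_1(\Sy)&=R\cup M\cup J\cup\{\top\}, && (i,m)<i^0,i^1,m,\quad x\le\top;\\
X_2(\Sy)&=R\cup M\cup I\cup\{a,\top\}, && (i,m)<i,m,\quad m<a,\quad x\le\top;\\
X_3(\Sy)&=E\cup M\cup J\cup\{\infty\}, && (k,m)<k,m;\\
X_4(\Sy)&=X_3(\Sy)\cup\{a,b,\top\}, && (k,m)<k,m,\quad y<a,b,\quad x\le\top.
\end{align*}
Here $(i,m)$ ranges over $R$, $(k,m)$ over $E$, $m$ over $M$, $y$ over $X_3(\Sy)$, and $x$ over the whole poset.
\end{Definition}

Every principal upset of $X_j(\Sy)$ is isomorphic to an upset of $P_j$. By \eqref{Eq:local}, it follows that $X_j(\Sy)\in\Fr(\V)$ whenever $\Up(P_j)\in\V$.

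\begin{Theorem}\label{Thm:coding}
For a set system $\Sy$ and $j\in\{1,2,3,4\}$, the following are equivalent:
\benroman
\item $\Sy$ is compactifiable;
\item $X_j(\Sy)$ is Esakia representable;
\item $\Up(X_j(\Sy))$ is a profinite completion.
\eroman
For $j\in\{3,4\}$, they are also equivalent to the representability of $X_j(\Sy)$.
\end{Theorem}

We use one lemma for each direction. The second is a variant of the Matching Lemma of \cite[Sec.~5]{BBMS}.

\begin{Lemma}\label{Lem:maps}
Let $X$ be a partially ordered Stone space. Suppose that $X$ is a finite union of clopen sets $Z$, each of which admits continuous maps $f_1,\dots,f_n\colon Z\to X$ with $\up x=\{f_1(x),\dots,f_n(x)\}$ for all $x\in Z$. Then $X$ is an Esakia space.
\end{Lemma}

\begin{proof}
Principal upsets are finite, hence closed. If $U$ is clopen, then so is $Z\cap\dn U=f_1^{-1}(U)\cup\dots\cup f_n^{-1}(U)$ for each $Z$.
\end{proof}

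\begin{Lemma}\label{Lem:matching}
Let $X$ be an Esakia space, $C\subseteq X$ closed, and $F\subseteq X$ finite. Suppose that $g\colon C\to X\smallsetminus(C\cup F)$ satisfies $\up x=\{x,g(x)\}\cup F$ for all $x\in C$. Then $g[C]$ is closed.
\end{Lemma}

\begin{proof}
For every open $U$, the set $g^{-1}(U)=C\cap\dn(U\smallsetminus(C\cup F))$ is open in $C$. So $g$ is continuous and $g[C]$ is compact.
\end{proof}

For a set $D$, let $D_\infty=D\cup\{\infty\}$ be the Stone space in which the points of $D$ are isolated and the neighbourhoods of $\infty$ are the cofinite sets containing it.

\begin{proof}[Proof of Theorem~\ref{Thm:coding}]
Conditions (ii) and (iii) are equivalent by Corollary~\ref{Cor:bounded}. We write $X_j$ for $X_j(\Sy)$ and make two preliminary observations.

First, if $X_j$ has a Stone topology in which all $C_i$ are closed, then (i) holds. This is because $M$ is one of the $C_i$, and therefore a Stone subspace.

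Second, if $M$ has a topology witnessing (i), then $R_\infty=R\cup(\{\infty\}\times M)$ is closed in $I_\infty\times M$. Indeed, its complement is the union of the open sets $\{i\}\times(M\smallsetminus C_i)$. Likewise, $E$ is closed in $J_\infty\times M$. So $R_\infty$ and $E$ are Stone spaces.

\subsubsection*{The case of $P_1$}
Suppose that $X_1$ is an Esakia space. Then $R_i=\dn i^0\cap\dn i^1$ is closed. Lemma~\ref{Lem:matching}, with $C=R_i$, $F=\{i^0,i^1,\top\}$, and $g(i,m)=m$, shows that $C_i$ is closed.

Conversely, assume (i). Identify $m\in M$ with $(\infty,m)\in R_\infty$, and $\top$ with the point $\infty$ of $J_\infty$. This makes $X_1$ the topological sum of $R_\infty$ and $J_\infty$. With the convention $\infty^0=\infty^1=\top$, we have
\[
\up(k,m)=\{(k,m),(\infty,m),k^0,k^1,\top\}\ \text{ for }(k,m)\in R_\infty,\qquad \up x=\{x,\top\}\ \text{ for }x\in J_\infty.
\]
Each entry depends continuously on the point, so Lemma~\ref{Lem:maps} applies.

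\subsubsection*{The case of $P_2$}
If $X_2$ is an Esakia space, then $R_i=\dn i\cap\dn a$ is closed. Lemma~\ref{Lem:matching}, with $F=\{i,a,\top\}$, shows that $C_i$ is closed.

Conversely, assume (i). Identify $m$ with $(\infty,m)$, and $\top$ with the point $\infty$ of $I_\infty$. Then $X_2$ is the topological sum of $R_\infty$, $I_\infty$, and $\{a\}$. We have $\up(k,m)=\{(k,m),(\infty,m),k,a,\top\}$ on the first summand and $\up x=\{x,\top\}$ on the others. Again Lemma~\ref{Lem:maps} applies.

\subsubsection*{The case of $P_3$}
Suppose only that $X_3$ is a Priestley space. The set
\[
\up\dn i^\varepsilon=\{i^\varepsilon\}\cup(\{i^\varepsilon\}\times C_i)\cup C_i
\]
is closed for $\varepsilon=0,1$. Hence so is $C_i=\up\dn i^0\cap\up\dn i^1$.

Conversely, assume (i) and regard $X_3$ as the topological sum of $E$, $M$, and $J_\infty$. (No identifications are made here.) On $E$ we have $\up(k,m)=\{(k,m),k,m\}$, and all other points are maximal. By Lemma~\ref{Lem:maps}, $X_3$ is an Esakia space.

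\subsubsection*{The case of $P_4$}
If $X_4$ is a Priestley space, then so is its closed subspace $X_3=\dn a\cap\dn b$, and (i) follows from the previous case. Conversely, add $a,b,\top$ as isolated points to the space $X_3$ just constructed, and apply Lemma~\ref{Lem:maps}.
\end{proof}

The last assertion of Theorem~\ref{Thm:coding} does not extend to $j=1$. The following observation will be needed in Section~\ref{Sec:consequences}.

\begin{Proposition}\label{Prop:Priestley}
If there are pairwise distinct elements $m_i\in C_i$ for $i\in I$, then $X_1(\Sy)$ is representable.
\end{Proposition}

\begin{proof}
Put $e_i=(i,m_i)$ and $Q_m=\{m\}\cup\{(i,m)\in R:m\ne m_i\}$. Declare $U\subseteq X_1(\Sy)\smallsetminus\{\top\}$ open when $R_i\smallsetminus U$ is finite for each $e_i\in U$ and $Q_m\smallsetminus U$ is finite for each $m\in U\cap M$. Every point outside $M\cup\{e_i:i\in I\}$ forms a clopen singleton. The sets $R_i$ and $Q_m$ are compact and open, and any two of them share at most one point, which is then of that kind. So the space is Hausdorff and locally compact. We add $\top$ as the point at infinity.

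Let $x\nleq y$, so that $y\ne\top$. Define
\[
D=\begin{cases}
R_i\smallsetminus\{x\}&\text{if }y=e_i,\\
\{y\}&\text{if }y\in R\smallsetminus\{e_i:i\in I\},\\
R_i\cup\{y\}&\text{if }y\in\{i^0,i^1\},\\
Q_y\cup\bigcup\{R_i\smallsetminus\{x\}:m_i=y\}&\text{if }y\in M.
\end{cases}
\]
In the last line there is at most one $i$ with $m_i=y$, and for this $i$ we have $x\neq e_i$ because $e_i\le y$. In each case $D$ is a compact open downset that contains $y$ and omits $x$. Its complement is the clopen upset required for a Priestley space.
\end{proof}

\section{Topologies for set systems}

In this section we construct the set systems that yield the lower bounds. The principal construction is the following.

\begin{Theorem}\label{Thm:hard}
There are countably infinite sets $M$ and $I$ and, for every tree $T$ on $2\times\omega$, a set system $\Sy_T=(M,(C_i^T)_{i\in I})$ with all $C_i^T$ infinite, such that:
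\benroman
\item for all $i\in I$ and $m\in M$, the set $\{T:m\in C^T_i\}$ is clopen in the space of trees;
\item $\Sy_T$ is compactifiable if and only if $T(\alpha)$ is well-founded for some $\alpha\in2^\omega$.
\eroman
\end{Theorem}

Topologies will come from a standard source. By a \emph{rooted tree} we mean a poset with a least element whose principal downsets are finite chains. The immediate successors of a node are its \emph{children}.

\begin{Lemma}\label{Lem:tree}
Let $\Theta$ be a rooted tree, and let $\overline\Theta$ consist of its nodes and its infinite branches. There is a Stone topology on $\overline\Theta$ in which $S\cup\{v\}$ is closed for every node $v$ and every set $S$ of children of $v$.
\end{Lemma}

\begin{proof}
Identify each node with its downset. Then $\overline\Theta$ is the set of nonempty downward closed chains of $\Theta$, which is closed in $\{0,1\}^\Theta$. The set $S\cup\{v\}$ consists of the chains that contain $v$, no child of $v$ outside $S$, and no grandchild of $v$. These are closed conditions.
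\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:hard}]
Let $L$ be the set of locally constant maps $2^\omega\to\omega^{<\omega}$, and put $M=L\times\omega$. For $v=(\ell,n)\in M$ and $\alpha\in2^\omega$, write
\[
v[\alpha]=\ell(\alpha).
\]
Let $\Gamma$ be the set of locally constant maps $2^\omega\to M$. A locally constant map on $2^\omega$ is constant on the pieces of a finite clopen partition, so $L$, $M$, and $\Gamma$ are countable. Fix a partition of $\omega$ into infinite sets $N_c$ indexed by $c\in\Gamma$. The sets
\[
S_{\ell,c}=\{\ell\}\times N_c\qquad(\ell\in L,\ c\in\Gamma)
\]
form a partition of $M$. None of this depends on $T$.

We write $s\subsetneq t$ when $s$ is a proper initial segment of $t$. Call $(\ell,c)\in L\times\Gamma$ \emph{admissible} if
\begin{equation}\label{Eq:admissible}
c(\alpha)[\alpha]\subsetneq\ell(\alpha)\quad\text{and}\quad\ell(\alpha)\in T(\alpha)\qquad\text{for all }\alpha\in2^\omega.
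\end{equation}
Let $I=L\times\Gamma\times\omega$, and define
\[
C^T_{\ell,c,k}=\begin{cases}
\{(\ell,n)\in S_{\ell,c}:n\ge k\}\cup\ran c&\text{if $(\ell,c)$ is admissible},\\
M&\text{otherwise}.
\end{cases}
\]
Let $\ell_\emptyset$ be the constant map whose value is the empty sequence, and put $o=(\ell_\emptyset,0)$. No pair $(\ell_\emptyset,c)$ is admissible, so $M$ occurs among the sets above. As $\ell$ has finite range, \eqref{Eq:admissible} involves only finitely many potential nodes of $T$. This gives (i). The next two claims establish (ii).

\begin{Claim}
If some $T(\alpha)$ is well-founded, then $\Sy_T$ is compactifiable.
\end{Claim}

\begin{proof}
Fix such an $\alpha$. For $v\in S_{\ell,c}$ with $v\ne o$, put $\pi(v)=c(\alpha)$ if $(\ell,c)$ is admissible, and $\pi(v)=o$ otherwise. In the first case,
\begin{equation}\label{Eq:parent}
\pi(v)[\alpha]\subsetneq v[\alpha]\in T(\alpha).
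\end{equation}
Hence iterating $\pi$ leads from any point to $o$. So $M$ is a rooted tree with root $o$ in which $v$ is a child of $\pi(v)$.

Suppose that $o,v_1,v_2,\dots$ is an infinite branch. For $n\ge2$ we have $\pi(v_n)\ne o$, so \eqref{Eq:parent} holds for $v_n$. Then $v_2[\alpha]\subsetneq v_3[\alpha]\subsetneq\cdots$ is an infinite chain in $T(\alpha)$, which is impossible. Therefore Lemma~\ref{Lem:tree} provides a Stone topology on $M$ itself. If $(\ell,c)$ is admissible, then $C^T_{\ell,c,k}$ consists of $c(\alpha)$, a set of children of $c(\alpha)$, and finitely many further points. Thus it is closed.
\end{proof}

\begin{Claim}
If $\Sy_T$ is compactifiable, then some $T(\alpha)$ is well-founded.
\end{Claim}

\begin{proof}
Fix a Stone topology on $M$ in which the sets of $\Sy_T$ are closed. Since $M$ is countable, the Baire category theorem shows that every nonempty closed subspace has an isolated point. So every point $v$ has an ordinal Cantor--Bendixson rank $\rho(v)$, and it has a neighbourhood in which all other points have smaller rank.

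Let $(\ell,c)$ be admissible. The infinite set $S_{\ell,c}$ has an accumulation point. This point belongs to $C^T_{\ell,c,k}$ for every $k$, and hence to $\ran c$. Consequently,
\begin{equation}\label{Eq:rank}
\rho(w)<\rho(v)\quad\text{for some }w\in S_{\ell,c}\text{ and }v\in\ran c.
\end{equation}

Now assume that every $T(\alpha)$ has an infinite branch. We will build an admissible pair violating \eqref{Eq:rank}. Let $T^*(\alpha)$ be the set of nodes of $T(\alpha)$ that lie on an infinite branch. For each $\alpha$, choose $v_\alpha$ of least rank in the set
\[
\{v\in M:v[\alpha]\in T^*(\alpha)\},
\]
which is nonempty as it contains $o$. Choose also $t_\alpha\in T^*(\alpha)$ with $v_\alpha[\alpha]\subsetneq t_\alpha$. Then
\[
O_\alpha=\{\beta\in2^\omega:v_\alpha[\beta]=v_\alpha[\alpha]\text{ and }t_\alpha\in T(\beta)\}
\]
is a clopen neighbourhood of $\alpha$. By compactness, there are distinct $\alpha_1,\dots,\alpha_n$ such that the sets $O_{\alpha_k}$ cover $2^\omega$. We can find a clopen partition $Z_1,\dots,Z_n$ of $2^\omega$ with $\alpha_k\in Z_k\subseteq O_{\alpha_k}$. To do so, take pairwise disjoint clopen neighbourhoods of the $\alpha_k$ inside the $O_{\alpha_k}$, and assign each remaining point to the first $O_{\alpha_k}$ containing it.

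Define $\ell(\beta)=t_{\alpha_k}$ and $c(\beta)=v_{\alpha_k}$ for $\beta\in Z_k$. For such a $\beta$,
\[
c(\beta)[\beta]=v_{\alpha_k}[\alpha_k]\subsetneq t_{\alpha_k}=\ell(\beta)\in T(\beta).
\]
So $(\ell,c)$ is admissible. On the other hand, for every $w\in S_{\ell,c}$ and every $k$ we have $w[\alpha_k]=t_{\alpha_k}\in T^*(\alpha_k)$. By the choice of $v_{\alpha_k}$, this gives $\rho(w)\ge\rho(v_{\alpha_k})$. As $\ran c=\{v_{\alpha_1},\dots,v_{\alpha_n}\}$, we have contradicted \eqref{Eq:rank}.
\end{proof}

This completes the proof of the theorem.
\end{proof}

We turn to uncountable systems. Let $\Lambda$ be an infinite set and $K$ a set disjoint from $\Lambda^{<\omega}$. The set system $\Sy(\Lambda,K)$ has universe $M=\Lambda^{<\omega}\cup K$ and consists of $M$ and the sets
\[
C_{s,\eta}=\{s\}\cup\{s^\frown\xi:\xi\in\Lambda\smallsetminus\{\eta\}\}\qquad(s\in\Lambda^{<\omega},\ \eta\in\Lambda).
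\]
The second part of the next proof is a branching argument of the kind introduced by \v{C}ech and Posp\'i\v{s}il \cite{CP38}.

\begin{Proposition}\label{Prop:cardinals}
Let $\lambda=|\Lambda|$. If $|K|\ge\lambda^{\aleph_0}$, then $\Sy(\Lambda,K)$ is compactifiable. The converse holds when $\lambda$ has countable cofinality.
\end{Proposition}

\begin{proof}
If $|K|\ge\lambda^{\aleph_0}$, identify the infinite branches of $\Lambda^{<\omega}$ with some of the points of $K$ and apply Lemma~\ref{Lem:tree}. The remaining points of $K$ form a clopen summand, on which we choose any Stone topology.

Conversely, let $\lambda$ have countable cofinality, and fix a Stone topology on $M$ in which the sets $C_{s,\eta}$ are closed. An infinite set of children of $s$ can accumulate only in $\bigcap_\eta C_{s,\eta}=\{s\}$. By compactness, every clopen set containing $s$ therefore contains all but finitely many children of $s$.

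Choose cardinals $2\le\lambda_0\le\lambda_1\le\cdots$ below $\lambda$ with supremum $\lambda$. For each $n$ and $p\in\prod_{k<n}\lambda_k$ we define a node $s_p$ and a family $\mathcal O_p$ of fewer than $\lambda$ clopen sets containing $s_p$. We start with the empty sequence and the empty family. Given $s_p$ and $\mathcal O_p$, fewer than $\lambda$ children of $s_p$ lie outside some member of $\mathcal O_p$. So we can choose distinct children $s_{p^\frown\xi}$, for $\xi<\lambda_n$, that belong to all members of $\mathcal O_p$. For $\xi<\eta<\lambda_n$, choose a clopen set $W_{\xi\eta}$ containing $s_{p^\frown\xi}$ and omitting $s_{p^\frown\eta}$. Put
\[
\mathcal O_{p^\frown\xi}=\mathcal O_p\cup\{W_{\xi\eta}:\xi<\eta<\lambda_n\}\cup\{M\smallsetminus W_{\eta\xi}:\eta<\xi\}.
\]

For $f\in\prod_{n}\lambda_n$, the family $\bigcup_n\mathcal O_{f\restriction n}$ has the finite intersection property, so its intersection is nonempty. Distinct $f$ give disjoint intersections. Hence
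\[
\lambda+|K|=|M|\ge\prod_n\lambda_n=\lambda^{\aleph_0}>\lambda
\]
by \cite[Lem.~5.9]{Je03} and K\"onig's theorem. It follows that $|K|\ge\lambda^{\aleph_0}$.
\end{proof}

Finally, let $\mu$ be an infinite cardinal and $D$ a dense subset of the Cantor cube $\{0,1\}^\mu$. The set system $\Ky(D)$ has universe $D$ and consists of $D$ and the sets $\{f\in D:f(\xi)=\varepsilon\}$, for $\xi<\mu$ and $\varepsilon\in\{0,1\}$.

\begin{Proposition}\label{Prop:cube}
$\Ky(D)$ is compactifiable if and only if $D=\{0,1\}^\mu$.
\end{Proposition}

\begin{proof}
For the whole cube, use the product topology. If $g\in\{0,1\}^\mu\smallsetminus D$, then the sets $\{f\in D:f(\xi)=g(\xi)\}$ have the finite intersection property and empty intersection.
\end{proof}

\section{The dichotomy}

We can now state and prove the main theorem. Its first alternative is Theorem~\ref{Thm:BBMS}, due to \cite{BBMS}, and is included for comparison.

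\begin{Theorem}\label{Thm:main}
Let $\V$ be a variety of Heyting algebras. If $\V\subseteq\DHA$, then $\Com(\V)=\Fr(\V)$. Otherwise, all of the following hold.
\benroman
\item The set $\Com(\V)_\omega$ is $\bSigma^1_2$-complete.
\item Within $\Fr(\V)$, the class $\Com(\V)$ is defined by a $\Sigma^1_2$ sentence. It is not defined by any $\Pi^1_2$ sentence, infinitary existential sentence, or infinitary universal sentence.
\item For every infinite cardinal $\theta$ there are profinite algebras $\A,\A'\in\V$ satisfying the same sentences of $L_{\infty,\theta}$ such that $\A'$ is a profinite completion and $\A$ is not.
\item For some $j\le4$, the algebra $\Up(X_j(\Sy(\omega,\omega_1)))$ belongs to $\V$, and it is a profinite completion if and only if $2^{\aleph_0}=\aleph_1$.
\eroman
\end{Theorem}

For Condition (ii) we need the following form of the downward L\"owenheim--Skolem theorem (cf.\ \cite[Ch.~3]{Di75}).

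\begin{Lemma}\label{Lem:LS}
For each sentence $\varphi\in L_{\infty,\infty}$ in a relational language there is an infinite cardinal $\theta$ such that the following holds for $\mu=2^\theta$. Let $N\models\varphi$, and let $\mathcal X$ be a family of subsets of $N$, each of size $\mu$. Suppose that $\mathcal X$ is closed under unions of increasing chains of length $\theta^+$, and that every subset of $N$ of size at most $\mu$ lies in a member of $\mathcal X$. Then some member of $\mathcal X$ is the universe of a substructure satisfying $\varphi$.
\end{Lemma}

\begin{proof}
Let $\theta$ bound the numbers of subformulas and variables of $\varphi$. Skolem functions for the subformulas of $\varphi$ give at most $\theta$ operations on $N$, each with at most $\theta$ arguments, such that every nonempty subset closed under them satisfies $\varphi$. Since $\mu^\theta=\mu$, we can choose $N_\xi\in\mathcal X$ for $\xi<\theta^+$ so that $N_\xi$ contains $\bigcup_{\eta<\xi}N_\eta$ and all values of the operations on this union. As $\theta^+$ is regular, the union of all the $N_\xi$ is closed under the operations.
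\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Suppose that $\V\nsubseteq\DHA$. By Theorem~\ref{Thm:BBMS}, we can fix $j$ with $\Up(P_j)\in\V$. Then $X_j(\Sy)\in\Fr(\V)$ for every set system $\Sy$, and by Theorem~\ref{Thm:coding},
\begin{equation}\label{Eq:key}
X_j(\Sy)\in\Com(\V)\iff\Sy\text{ is compactifiable}.
\end{equation}

(i): There are only countably many finite posets up to isomorphism, so $\Fr(\V)_\omega$ is Borel by \eqref{Eq:local}. Hence $\Com(\V)_\omega$ is $\bSigma^1_2$ by Theorem~\ref{Thm:upper}.

Let $M$, $I$, and $\Sy_T$ be as in Theorem~\ref{Thm:hard}. Each $X_j(\Sy_T)$ is an infinite subposet of the countable poset $X_j(M,(M)_{i\in I})$, of which we fix an enumeration. Listing the points of $X_j(\Sy_T)$ in the order of this enumeration gives an isomorphic poset $X_T$ with universe $\omega$. The map $T\mapsto X_T$ is continuous by Theorem~\ref{Thm:hard}(i). By \eqref{Eq:key} and Theorem~\ref{Thm:hard}(ii), we have $X_T\in\Com(\V)$ if and only if some $T(\alpha)$ is well-founded. Completeness now follows from Theorem~\ref{Thm:normal}.

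(ii): The $\Sigma^1_2$ sentence is given by Theorem~\ref{Thm:upper}. A $\Pi^1_2$ definition would make $\Com(\V)_\omega$ a $\bPi^1_2$ set, contradicting (i).

Suppose that $\exists\bar R\,\varphi$ defines $\Com(\V)$ within $\Fr(\V)$, where $\varphi\in L_{\infty,\infty}$. Let $\theta$ and $\mu$ be given by Lemma~\ref{Lem:LS}. By \eqref{Eq:key} and Proposition~\ref{Prop:cube}, the poset $X_j(\Ky(\{0,1\}^\mu))$ has an expansion $N$ satisfying $\varphi$. Consider its subposets $X_j(\Ky(D))$, where $D$ is dense and $|D|=\mu$. The finitely supported functions form one such $D$, and every point of $N$ involves at most one element of the cube. So these subposets satisfy the hypotheses of Lemma~\ref{Lem:LS}. Hence one of them satisfies $\exists\bar R\,\varphi$. But $|D|<2^\mu$, so it is not in $\Com(\V)$ by Proposition~\ref{Prop:cube}, a contradiction.

Next suppose that $\forall\bar R\,\varphi$ defines $\Com(\V)$ within $\Fr(\V)$. Let $\theta$ and $\mu$ be given by Lemma~\ref{Lem:LS} for $\neg\varphi$. Take a cardinal $\lambda>\mu$ of countable cofinality and sets with $|\Lambda|=|K|=\lambda$. By \eqref{Eq:key} and Proposition~\ref{Prop:cardinals}, the poset $X_j(\Sy(\Lambda,K))$ has an expansion $N$ satisfying $\neg\varphi$. Consider its subposets $X_j(\Sy(\Lambda',K'))$, where $\Lambda'\subseteq\Lambda$ and $K'\subseteq K$ have size $\mu$. Every point of $N$ involves only finitely many elements of $\Lambda$ and $K$, so these subposets satisfy the hypotheses of Lemma~\ref{Lem:LS}. Hence one of them refutes $\forall\bar R\,\varphi$. But $\mu^{\aleph_0}=\mu$, so it belongs to $\Com(\V)$ by Proposition~\ref{Prop:cardinals}, a contradiction.

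(iii): Put $\mu=2^\theta$ and let $\lambda>\mu$ have countable cofinality. Take sets with $|\Lambda|=|K|=\lambda$ and $|K'|=\lambda^{\aleph_0}$, and let
\[
X=X_j(\Sy(\Lambda,K)),\qquad X'=X_j(\Sy(\Lambda,K')).
\]
By Proposition~\ref{Prop:cardinals}, $\A'=\Up(X')$ is a profinite completion and $\A=\Up(X)$ is not. The Heyting operations are first-order definable from the order. So it suffices to give a back-and-forth system between the orders of $\A$ and $\A'$ for families of at most $\theta$ elements \cite[Ch.~5]{Di75}.

The points of $K$ and $K'$ belong to no set of the system other than its universe. We may therefore write
\[
X=Z\cup(H\times K),\qquad X'=Z\cup(H\times K'),
\]
where $Z=X_j(\Sy(\Lambda,\emptyset))$, the set $H$ is finite, and the block $H\times\{k\}$ consists of $k$ and the points below it. Points in distinct blocks are incomparable. The order on $Z\cup(H\times\{k\})$ does not depend on $k$.

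Let $(U_\delta)_{\delta\in\Delta}$ be a family of subsets of $X$, with $|\Delta|\le\theta$. The \emph{pattern} of $k\in K$ is $\{(\delta,h):(h,k)\in U_\delta\}$. There are at most $\mu$ patterns, and we write $K_p$ for the set of elements with pattern $p$. Define $K'_p$ in the same way for a family $(U'_\delta)_{\delta\in\Delta}$ of subsets of $X'$. We say that the two families \emph{match} if $U_\delta\cap Z=U'_\delta\cap Z$ for all $\delta$ and, for every $p$, the cardinals $|K_p|$ and $|K'_p|$ are equal or both exceed $\mu$.

The empty families match. For matching families, the same patterns occur on both sides. Hence $U_\delta\subseteq U_\gamma$ if and only if $U'_\delta\subseteq U'_\gamma$, and $U_\delta$ is an upset if and only if $U'_\delta$ is.

Now add at most $\theta$ upsets to one of two matching families, say the first. This splits each $K_p$ into at most $\mu$ classes, according to the extended pattern. If $|K_p|=|K'_p|$, transfer the splitting to $K'_p$ along a bijection. Otherwise both sets have size greater than $\mu$, and so does at least one of the classes. In that case, copy the classes of size at most $\mu$ into $K'_p$, which uses at most $\mu$ elements. Then divide the rest of $K'_p$ into sets of size greater than $\mu$, one for each remaining class. These splittings, together with the traces on $Z$, determine subsets of $X'$ for which the extended families match. In particular, the new subsets are upsets. The other direction is symmetric.

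(iv): By \eqref{Eq:key} and Proposition~\ref{Prop:cardinals}, this algebra is a profinite completion if and only if $\aleph_1\ge\aleph_0^{\aleph_0}=2^{\aleph_0}$.
\end{proof}

\section{Consequences}\label{Sec:consequences}

Theorem~\ref{Thm:main} shows that $\DHA$ is also the largest variety in which profinite completions have a description of any of the kinds listed below.

\begin{Corollary}
For a variety $\V$ of Heyting algebras, the following are equivalent:
\benroman
\item $\V\subseteq\DHA$;
\item $\Com(\V)_\omega$ is Borel;
\item $\Com(\V)_\omega$ is not $\bSigma^1_2$-complete;
\item for some $\theta$, a class of $L_{\infty,\theta}$-sentences defines the profinite completions within the profinite members of $\V$.
\eroman
\end{Corollary}

\begin{proof}
If (i) holds, then $\Com(\V)=\Fr(\V)$, and $\Fr(\V)_\omega$ is Borel. This gives (ii)--(iv). If (i) fails, then so do (ii)--(iv), by Theorem~\ref{Thm:main}(i) and (iii).
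\end{proof}

We return to the representation problems. Let $\mathcal G$ be the class of posets in which every principal upset is a singleton or a copy of $P_3$. Its members have depth at most two, so any commutative ring with such a spectrum has Krull dimension at most one.

\begin{Theorem}\label{Thm:spectra}
Let $\mathcal K$ be either the class of representable posets or the class of Esakia representable posets.
\benroman
\item The sets $\mathcal K_\omega$ and $(\mathcal K\cap\mathcal G)_\omega$ are $\bSigma^1_2$-complete.
\item The class $\mathcal K$ is defined by a $\Sigma^1_2$ sentence. Even within $\mathcal G$, it is not defined by any $\Pi^1_2$ sentence, infinitary existential sentence, or infinitary universal sentence.
\item The poset $X_3(\Sy(\omega,\omega_1))\in\mathcal G$ belongs to $\mathcal K$ if and only if $2^{\aleph_0}=\aleph_1$.
\eroman
\end{Theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{Thm:upper} and the fact that $\mathcal G$ is first-order definable. Every poset $X_3(\Sy)$ lies in $\mathcal G$, and by Theorem~\ref{Thm:coding} it lies in $\mathcal K$ exactly when $\Sy$ is compactifiable. Thus \eqref{Eq:key} holds for $j=3$ with $\mathcal K$ in place of $\Com(\V)$. The proofs of the remaining parts of Theorem~\ref{Thm:main}(i), (ii), and (iv) use only this equivalence, and so apply unchanged.
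\end{proof}

Neither of the two bounds built into $\mathcal G$ can be lowered. A poset in which every point has at most one strict upper bound is a root system of depth at most two, and is therefore Esakia representable \cite[Cor.~6.21]{BBMS}. This includes all posets of depth one.

It is observed in \cite[Sec.~1]{FM24} that no concrete method is known for singling out the Esakia representable posets among the representable ones. Our last result shows that this problem has the same complexity.

\begin{Theorem}\label{Thm:relative}
For every $\bSigma^1_2$ set $W\subseteq\omega^\omega$ there is a continuous map assigning to each $x\in\omega^\omega$ a representable poset of depth three on $\omega$, which is Esakia representable if and only if $x\in W$. In particular, no $\Pi^1_2$ sentence defines Esakia representability within the countable representable posets of depth three.
\end{Theorem}

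\begin{proof}
Use the map $x\mapsto X_{T_x}$ from the proof of Theorem~\ref{Thm:main}(i), with $j=1$. By Theorems~\ref{Thm:normal}, \ref{Thm:coding}, and~\ref{Thm:hard}, the poset $X_{T_x}$ is Esakia representable if and only if $x\in W$. Each $\Sy_T$ consists of countably many infinite sets, so we can choose distinct representatives from them recursively. By Proposition~\ref{Prop:Priestley}, every $X_{T_x}$ is representable. A $\Pi^1_2$ definition would make every $\bSigma^1_2$ set $W$ a $\bPi^1_2$ set, which is false.
\end{proof}

\end{document}
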